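\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\aff}{aff}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
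\newtheorem{example}[thm]{Example}

\begin{document}

\title[Finite cellular resolutions of multiplier ideals]
{Finite cellular resolutions from infinite families of multiplier ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jow and Miller resolved the multiplier ideal of a sum of $r$ ideals on
a $\QQ$-Gorenstein complex variety by a cellular complex of mixed
multiplier ideals, supported on a triangulated simplex of
dimension~$r-1$.  We prove that such a resolution exists for graded
systems of ideals on any normal complex variety, and for arbitrary
plurisubharmonic weights on relatively compact open subsets of any
normal complex space.  The triangulation is finite, although the
simplex can now carry infinitely many distinct multiplier ideals.  In
particular, only finitely many of these ideals are maximal under
inclusion.  We also find a canonical minimal summand of the
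resolution and compute its terms.  The main ingredient is a dissection
theorem for polytopes that parametrize ideals.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\fa_1,\dots,\fa_r,\fb$ be nonzero ideal sheaves on a normal
$\QQ$-Gorenstein complex variety, let $\alpha,\beta>0$, and put
\[
  \Sigma=\{\lambda\in\RR^r_{\geq0}\mid\lambda_1+\cdots+\lambda_r=\alpha\}.
\]
Following work of Musta\c{t}\u{a} \cite{Mu} and Takagi \cite{Takagi}
on two summands, Jow and Miller \cite[Theorems~1 and~4]{JM} showed
that the summation formula
\begin{equation}\label{e:sum}
  \JJ((\fa_1+\cdots+\fa_r)^\alpha\fb^\beta)
  =\sum_{\lambda\in\Sigma}\JJ(\fa_1^{\lambda_1}\cdots\fa_r^{\lambda_r}\fb^\beta)
\end{equation}
is the first step of a resolution of length $r-1$.  Its terms are
direct sums of the mixed multiplier ideals on the right, indexed by
the faces of a triangulation of~$\Sigma$.  The triangulation comes
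from a single log resolution, which divides $\Sigma$ into finitely
many polyhedral cells on which the multiplier ideal is constant.

Outside that setting no such division need exist.  Jumping numbers can
accumulate for graded systems of ideals \cite[Section~5]{ELSV} and for
plurisubharmonic (psh) functions \cite{KS}.  Hacon and Urbinati
\cite{HU} recently showed that they can accumulate even for one ideal,
if the variety is not $\QQ$-Gorenstein.  The results we know of in
these situations concern only the first step of a resolution.  Thus
\eqref{e:sum} holds for graded systems \cite[Corollary~4.3]{JM}, and
Takakura's division theorem \cite{Takakura} gives
$\JJ(\min(n+1,r)\max_i\varphi_i)\subseteq\sum_i\JJ(\varphi_i)$ for psh
functions $\varphi_1,\dots,\varphi_r$ on a domain in~$\CC^n$.

We show that the whole finite resolution survives in all three
situations.  Define ideals $\JJ_\lambda$, for
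$\lambda\in\RR^r_{\geq0}$, and $\JJ^+$ in either of the following
settings.
\begin{enumerate}
\item[(Alg)]
$X$ is a normal complex variety, and
$\fa_{1,\bullet},\dots,\fa_{r,\bullet},\fb_\bullet$ are graded systems
of ideals, each with a nonzero term of positive index.  Set
\[
  \JJ_\lambda=\JJ(\fa_{1,\bullet}^{\lambda_1}\cdots
  \fa_{r,\bullet}^{\lambda_r}\fb_\bullet^\beta),\qquad
  \JJ^+=\JJ((\fa_{1,\bullet}+\cdots+\fa_{r,\bullet})^\alpha\fb_\bullet^\beta).
\]
\item[(An)]
$X$ is a relatively compact open subset of a normal complex
space~$\widetilde X$, and $\varphi_1,\dots,\varphi_r,\psi$ are
quasi-psh functions on~$\widetilde X$.  Set
\[
  \JJ_\lambda=\JJ(\textstyle\sum_i\lambda_i\varphi_i+\psi)|_X,\qquad
  \JJ^+=\JJ(\alpha\max_i\varphi_i+\psi)|_X.
\]
\end{enumerate}
The multiplier ideals are those of de Fernex and Hacon \cite{dFH} and
their analytic counterparts; see Section~\ref{s:L2}.  They are the
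usual ones when $X$ is smooth or $\QQ$-Gorenstein.  An ordinary ideal
is regarded as the graded system of its powers.

\begin{theorem}\label{t:1}
In both settings there is a finite triangulation $\Delta$ of\/
$\Sigma$ with the following properties.  The ideals $\JJ_\lambda$ at
the vertices of any simplex $\sigma\in\Delta$ form a chain.  If
$\JJ_\sigma$ denotes the smallest of them, and $\Delta_i$ the set of
$i$-simplices, then the sequence
\[
  0\to\bigoplus_{\sigma\in\Delta_{r-1}}\JJ_\sigma\to\cdots\to
  \bigoplus_{\sigma\in\Delta_1}\JJ_\sigma\to
  \bigoplus_{\sigma\in\Delta_0}\JJ_\sigma\to\JJ^+\to0,
\]
whose maps are inclusions with the signs of the simplicial boundary,
is exact.  Any given finite subset of\/ $\Sigma$ can be included among
the vertices of~$\Delta$.
\end{theorem}

When only finitely many ideals occur on $\Sigma$, the last sentence
lets all of them appear in degree zero, so Theorem~\ref{t:1} contains
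the theorems of Jow and Miller.  In general infinitely many occur
(Example~\ref{ex:infinite}), and the following finiteness statement
holds instead.

\begin{corollary}\label{c:2}
The set $\{\JJ_\lambda\mid\lambda\in\Sigma\}$ has finitely many
maximal members $M_1,\dots,M_s$, and the simplicial complex of
intersections
\[
  0\to M_1\cap\cdots\cap M_s\to\cdots\to\bigoplus_{j<k}M_j\cap M_k\to
  \bigoplus_jM_j\to\JJ^+\to0
\]
is exact.
\end{corollary}

The triangulation involves choices, but they contribute only trivial
summands to the resolution.  This adds to \cite{JM} already for ideals
on a smooth variety.

\begin{theorem}\label{t:3}
The family $(\JJ_\lambda)_{\lambda\in\Sigma}$ determines, up to
isomorphism, a minimal resolution of~$\JJ^+$.  It is a direct summand
of the resolutions constructed for Theorem~\ref{t:1}, of the one in
Corollary~\ref{c:2}, and of those in \cite{JM} when they are defined.
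Its terms are finite direct sums of ideals $I=\JJ_\mu$ with
$\mu\in\Sigma$, and such an ideal occurs in degree~$i$ with
multiplicity
\[
  \dim_\CC\widetilde H_{i-1}
  \bigl(\{\lambda\in\Sigma\mid\JJ_\lambda\supsetneq I\};\CC\bigr).
\]
This number is zero unless $I$ is an intersection of some of
$M_1,\dots,M_s$.
\end{theorem}

Here \emph{minimal} means that every nonzero entry of the differential
is a scalar times a strict inclusion, and
$\widetilde H_{-1}(\varnothing;\CC)=\CC$.  In Section~\ref{s:apps} we
replace the maximum in (An) by any convex nondecreasing function,
still with a resolution of length at most $r-1$.  We also show that
this length is optimal, and that Theorem~\ref{t:1} fails without
relative compactness and for test ideals in positive characteristic.

Since $\JJ_\lambda$ cannot be made constant on cells, we ask only that
it attain a greatest value on each of them.  This can always be
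arranged.  The reason is convex-geometric, and it applies to every
family of ideals that is \emph{convex} in the sense of
Definition~\ref{d:convex}.

\begin{proposition}\label{p:cut}
Let $(\JJ_\lambda)$ be a convex family.  Every polytope in
$\RR^r_{\geq0}$ can be divided, by finitely many successive hyperplane
cuts, into polytopes on each of which the family has a greatest
member.
\end{proposition}

Section~\ref{s:convex} proves Proposition~\ref{p:cut}.
Section~\ref{s:cell} derives the resolutions from it, by one
Mayer--Vietoris argument for each cut.  Section~\ref{s:L2} shows that
the families in (Alg) and (An) are convex.  That step rests on a
summation formula for psh functions, which we deduce from the
Ohsawa--Takegoshi theorem and strong openness.  Neither \eqref{e:sum}
nor the exactness of the Jow--Miller complex is assumed.

\section{Convex-geometric preliminaries}\label{s:convex}

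In this section and the next, $\LL$ is a collection of ideal sheaves
on a complex variety or complex space~$X$.  We assume that $\LL$ is
closed under finite sums and intersections and satisfies the ascending
chain condition.  A \emph{polytope} is the convex hull of a nonempty
finite subset of~$\RR^r_{\geq0}$.  Given ideals $\JJ_\lambda\in\LL$
for $\lambda\in\RR^r_{\geq0}$, and a nonempty set
$S\subseteq\RR^r_{\geq0}$, write
\[
  \JJ[S]=\sum_{\lambda\in S}\JJ_\lambda.
\]
By the chain condition, finitely many of the summands suffice.

\begin{defn}\label{d:convex}
The family $(\JJ_\lambda)$ is \emph{convex} if it satisfies two
conditions.
\begin{enumerate}
\item[(A)]
For each $\lambda$, we have $\JJ_\lambda\subseteq\JJ_\mu$ for all
$\mu$ in a neighborhood of~$\lambda$.
\item[(B)]
Let $P,Q_1,\dots,Q_k$ be polytopes such that every affine function
that is $\leq0$ on $P$ is $\leq0$ on at least one~$Q_j$.  Then
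$\JJ[Q_1]\cap\cdots\cap\JJ[Q_k]\subseteq\JJ[P]$.
\end{enumerate}
\end{defn}

Fix a convex family.  For a polytope $P$ and an ideal $N\in\LL$, put
\[
  P^{\geq N}=\{\lambda\in P\mid\JJ_\lambda\supseteq N\},\qquad
  P^{>N}=\{\lambda\in P\mid\JJ_\lambda\supsetneq N\}.
\]
A \emph{cut} of $P$ is its division into two polytopes $P',P''$ by a
hyperplane of the affine hull $\aff P$ that meets the relative
interior of~$P$.

\begin{lemma}\label{l:basic}
Let $P$ be a polytope.
\begin{enumerate}[1.]
\item
If $S$ is dense in $P$, then $\JJ[S]=\JJ[P]$.
\item
For every $N\in\LL$, the set $P^{\geq N}$ is convex and open in~$P$.
\item
For a cut of $P$, we have $\JJ[P']\cap\JJ[P'']=\JJ[P'\cap P'']$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim and the openness follow from~(A).  An affine function
that is $\leq0$ at a point $\nu$ of a segment $[\lambda,\mu]$ is
$\leq0$ at an endpoint.  So (B) gives
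$\JJ_\lambda\cap\JJ_\mu\subseteq\JJ_\nu$, which is the convexity.
Finally, an affine function that is positive at a point of $P'$ and at
a point of $P''$ is positive on the segment between them, which meets
$P'\cap P''$.  Hence (B) gives the nontrivial inclusion in the third
claim.
\end{proof}

A \emph{peak} of $P$ is a point $q\in P$ with $\JJ_q=\JJ[P]$.  By (A),
a polytope with a peak has one in its relative interior.  Define
\emph{tame} polytopes recursively: $P$ is tame if it has a peak, or if
it has a cut into two tame polytopes.  Proposition~\ref{p:cut} asserts
that all polytopes are tame.  We first prove a weaker statement, in
which the point $q$ may lie outside the piece that it controls.

\begin{lemma}\label{l:dom}
Call a polytope $R\subseteq P$ \emph{dominated} if
$\JJ[R]\subseteq\JJ_q$ for some $q\in P$.  Then $P$ is a finite union
of dominated polytopes of dimension $\dim P$.
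\end{lemma}
\begin{proof}
Suppose not.  Let $E$ be the space of affine functions on $\aff P$,
with any norm.  Consider the dominated polytopes together with the
sets $P\cap\{\ell=0\}$ for $0\neq\ell\in E$.  No finite number of
these cover~$P$, since otherwise the full-dimensional dominated
polytopes among them would cover a dense subset of $P$, and hence all
of it.  So there is an ultrafilter $\UU$ on the set $P$ containing
none of them.

Call a polytope $Q\subseteq P$ \emph{rich} if
$\JJ[Q]\supseteq\JJ[R]$ for some polytope $R\in\UU$.  Let $\Gamma$ be
the set of unit vectors $\ell\in E$ for which $\{\ell<0\}$ contains no
rich polytope.  Being negative on a given polytope is an open
condition on $\ell$, so $\Gamma$ is compact.

We claim that $P\cap\{\ell>0\}\in\UU$ for every $\ell\in\Gamma$.
Otherwise $\UU$ contains $S=P\cap\{\ell<0\}$.  Then $S$ is nonempty,
so it is dense in the polytope $R=P\cap\{\ell\leq0\}\in\UU$.  By
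Lemma~\ref{l:basic} and the chain condition, $\JJ[R]$ is the sum of
the ideals at finitely many points of~$S$.  Their convex hull is a
rich polytope in $\{\ell<0\}$, contrary to $\ell\in\Gamma$.

By the claim, any finitely many members of $\Gamma$ are simultaneously
positive at some point.  Hence the compact convex hull of $\Gamma$
does not contain~$0$, and some linear functional $\theta$ on $E$ is
positive on~$\Gamma$.  Every unit vector that is nonnegative on $P$
lies in~$\Gamma$.  We can therefore scale $\theta$ so that
$\theta(1)=1$, which makes it evaluation at a point $q\in\aff P$.
Moreover $q\in P$, because $q$ satisfies every affine inequality valid
on~$P$.

The compact set of unit vectors $\ell$ with $\ell(q)\leq0$ is disjoint
from~$\Gamma$.  So there are finitely many rich polytopes
$Q_1,\dots,Q_k$ such that each of these $\ell$ is negative on
some~$Q_j$.  Choose polytopes $R_j\in\UU$ with
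$\JJ[R_j]\subseteq\JJ[Q_j]$, and let $R=R_1\cap\cdots\cap R_k\in\UU$.
Condition (B) for the polytope $\{q\}$ gives
\[
  \JJ[R]\subseteq\JJ[Q_1]\cap\cdots\cap\JJ[Q_k]\subseteq\JJ_q.
\]
Thus $\UU$ contains a dominated polytope, a contradiction.
\end{proof}

Repeated use of Lemma~\ref{l:dom} is not guaranteed to terminate,
because $\LL$ may have infinite descending chains.  Instead we project
from $q$, which lowers the dimension.

\begin{proof}[Proof of Proposition~\ref{p:cut}]
We show that $P$ is tame by induction on $d=\dim P$, the case $d=0$
being trivial.  Work inside $\aff P$.  If finitely many hyperplanes
divide a $d$-polytope into closed $d$-dimensional cells that are all
tame, then the polytope is tame, by induction on the number of
hyperplanes.  Apply this to the facet hyperplanes of the polytopes in
Lemma~\ref{l:dom}.  Each resulting cell of $P$ lies in one of those
polytopes, so it suffices to treat a $d$-polytope $R$ with
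$\JJ[R]\subseteq\JJ_q$ for some $q\in P$.  If $q\in R$, then $q$ is a
peak, so assume $q\notin R$.

Call a facet of $R$ \emph{visible} if $q$ violates its defining
inequality.  For $\lambda\in R$, let $\rho(\lambda)$ be the point of
$R\cap[q,\lambda]$ closest to~$q$.  It lies in a visible facet, and
$\rho$ fixes every point of a visible facet.  By Lemma~\ref{l:basic},
\begin{equation}\label{e:shadow}
  \JJ_\lambda=\JJ_\lambda\cap\JJ_q\subseteq\JJ_{\rho(\lambda)}.
\end{equation}

Let $G$ be a $(d-1)$-polytope contained in a visible facet.  Then
$\rho^{-1}(G)$ is the intersection of $R$ with the cone over $G$ with
apex~$q$.  It is a $d$-polytope containing~$G$.  By \eqref{e:shadow},
a peak of $G$ is a peak of $\rho^{-1}(G)$.  If a hyperplane $H$ of
$\aff G$ cuts $G$ into $G'$ and $G''$, then the hyperplane spanned by
$H$ and $q$ cuts $\rho^{-1}(G)$ into $\rho^{-1}(G')$ and
$\rho^{-1}(G'')$.  Since $G$ is tame by induction, $\rho^{-1}(G)$ is
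tame.

If $d=1$, then $R$ itself has this form.  If $d\geq2$, divide $R$ by
the facet hyperplanes of the cones with apex $q$ over the visible
facets.  Each $d$-dimensional cell is $R\cap C$ for a polyhedral cone
$C$ with apex $q$, and it lies in the cone over a single visible
facet~$F$.  It therefore equals $\rho^{-1}(F\cap C)$, where
$\dim(F\cap C)=d-1$.  All these cells are tame, and hence so is~$R$.
\end{proof}

A finite geometric simplicial complex in $\RR^r_{\geq0}$ is
\emph{adapted} if each of its simplices has a peak at a vertex.
Applying this to edges shows that the ideals at the vertices of each
simplex form a chain.

\begin{cor}\label{c:adapted}
The union of any finite collection of polytopes has an adapted
triangulation in which each member of the collection is a subcomplex.
\end{cor}
\begin{proof}
Use induction on the largest dimension $d$ of a member, the case $d=0$
being trivial.  After subdividing by a hyperplane arrangement, we may
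assume that the collection is a polyhedral complex.  By
Proposition~\ref{p:cut}, divide each of its $d$-cells into
$d$-polytopes $R$ that have peaks and disjoint relative interiors.
Apply the induction hypothesis to the facets of all the $R$ together
with the cells of dimension less than~$d$.  The resulting adapted
complex contains the boundary of each $R$ as a subcomplex.  The
relative interior of $R$ meets neither this complex nor any other
piece.  We can therefore triangulate each $R$ by coning its boundary
from a peak in its relative interior.  Every new simplex has that
point as a vertex and as a peak.
\end{proof}

\section{Cellular and minimal resolutions}\label{s:cell}

We keep the convex family fixed.  A \emph{labeled complex} is a
complex $\cdots\to F_1\to F_0$ of $\CC$-vector spaces with an
augmentation $F_0\to\CC$ and a homogeneous basis, each element $e$ of
which has a label $I(e)\in\LL$.  Write $F^{\geq N}$ and $F^{>N}$ for
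the spans of the basis vectors with $I(e)\supseteq N$ and
$I(e)\supsetneq N$, respectively.  A linear map $F\to G$ is
\emph{filtered} if it takes each basis vector $e$ into
$G^{\geq I(e)}$.  It then takes $F^{\geq N}$ into $G^{\geq N}$ and
$F^{>N}$ into $G^{>N}$ for all~$N$.  The differential of a labeled
complex is required to be filtered.

The \emph{realization} $|F|$ is the complex of sheaves
$\bigoplus_eI(e)$, in which a matrix entry $c$ acts as $c$ times the
inclusion.  Filtered maps and filtered homotopies are realized in the
same way, compatibly with sums and composition.  The augmentation is
realized as a map $|F|_0\to\OO_X$.

\begin{defn}\label{d:model}
A labeled complex $F$ is a \emph{model} of a polytope $P$ if the
following holds for every $N\in\LL$.  When $P^{\geq N}$ is empty,
$F^{\geq N}=0$.  Otherwise, $F^{\geq N}\to\CC\to0$ is exact.
\end{defn}

This definition imitates the acyclicity criterion of Bayer and
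Sturmfels \cite[Proposition~1.2]{BS}.  The next lemma is the usual
acyclic models argument.

\begin{lemma}\label{l:compare}
Let $F$ and $G$ be models of polytopes $P\subseteq Q$, respectively.
There is a filtered chain map $F\to G$ preserving the augmentations,
and it is unique up to filtered homotopy.  In particular, any two
models of $P$ are filtered homotopy equivalent.
\end{lemma}
\begin{proof}
If $e$ is a basis vector of $F$ with label $N$, then $P^{\geq N}$ is
nonempty, so $G^{\geq N}\to\CC\to0$ is exact.  Define the map $f$ by
induction on degree, starting with the identity of $\CC$ in
degree~$-1$.  The element $f(\partial e)$ is a cycle of this exact
complex, and we let $f(e)\in G^{\geq N}$ be a preimage.  Given two
such maps $f$ and $f'$, define a homotopy $h$ in the same way, letting
$h(e)\in G^{\geq N}$ be a preimage of the cycle
$f(e)-f'(e)-h(\partial e)$.
\end{proof}

For monomial ideals, exactness of $|F|$ could now be checked one
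monomial at a time.  Here we use induction on cuts, as in the theory
of valuations on polytopes; compare the categorical valuations of
\cite{EMPV}.

\begin{prop}\label{p:exact}
The realization of any model of $P$ is a resolution of~$\JJ[P]$.
\end{prop}
\begin{proof}
By Lemma~\ref{l:compare}, it is enough to find one model with this
property.  Use induction on $\dim P$, and then on the number of cuts
needed in Proposition~\ref{p:cut}.  If $P$ has a peak $q$, take $\CC$
in degree zero, with label~$\JJ_q$.

Otherwise let the first cut divide $P$ into $P'$ and $P''$, and put
$Q=P'\cap P''$.  By induction, $P'$, $P''$, and $Q$ have models $F'$,
$F''$, and $G$ with the required property.  Choose $f'\colon G\to F'$
and $f''\colon G\to F''$ by Lemma~\ref{l:compare}.  Let $F$ be the
mapping cone of
\[
  (f',-f'')\colon G\to F'\oplus F'',
\]
with the inherited labels and the sum of the augmentations of $F'$
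and~$F''$.

We check that $F$ is a model of $P$.  Formation of the cone commutes
with $(\,\cdot\,)^{\geq N}$.  If $P^{\geq N}$ is empty, then
$F^{\geq N}=0$.  If $P^{\geq N}$ meets $Q$, then all three
constituents resolve $\CC$, so $F^{\geq N}$ resolves the cokernel
$\CC$ of $(1,-1)\colon\CC\to\CC^2$.  In the remaining case the convex
set $P^{\geq N}$ meets only one of the two pieces, say $P'$, and then
$F^{\geq N}=(F')^{\geq N}$.

Finally, the long exact sequence of the cone shows that $|F|$ resolves
the cokernel of the injection
$(1,-1)\colon\JJ[Q]\to\JJ[P']\oplus\JJ[P'']$.  By the third part of
Lemma~\ref{l:basic}, this cokernel is $\JJ[P']+\JJ[P'']=\JJ[P]$.
\end{proof}

Given an adapted complex $\Delta$, label each simplex $\sigma$ by the
smallest ideal $\JJ_\sigma$ at one of its vertices.  This makes the
simplicial chain complex $C(\Delta)$ a labeled complex.  The main case
of the next lemma is $K=P$, with $s$ the identity.

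\begin{lemma}\label{l:simplicial}
Let $\Delta$ be an adapted triangulation of a subset $K$ of a
polytope~$P$.  Suppose that there is a continuous retraction
$s\colon P\to K$ with $\JJ_\lambda\subseteq\JJ_{s(\lambda)}$ for
all~$\lambda\in P$.  Then $C(\Delta)$ is a model of~$P$.
\end{lemma}
\begin{proof}
The complex $C(\Delta)^{\geq N}$ is the chain complex of the induced
subcomplex $\Delta'$ on the vertices in $P^{\geq N}$.  By convexity,
$\Delta'\subseteq P^{\geq N}$.  Let $\lambda\in K\cap P^{\geq N}$.
The smallest simplex containing $\lambda$ has a vertex that is a peak,
and this vertex belongs to~$\Delta'$.  So we may discard the
barycentric coordinates of $\lambda$ at vertices outside $\Delta'$ and
rescale the others.  This defines a continuous retraction of
$K\cap P^{\geq N}$ onto~$\Delta'$.  Composing with $s$ exhibits
$\Delta'$ as a retract of the convex set $P^{\geq N}$.  Hence
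$\Delta'$ is contractible whenever $P^{\geq N}$ is nonempty.
\end{proof}

\begin{lemma}\label{l:taylor}
The set $\{\JJ_\lambda\mid\lambda\in P\}$ has finitely many maximal
members $M_1,\dots,M_s$.  The chain complex of the full simplex on
$\{1,\dots,s\}$, with each face $S$ labeled by $\bigcap_{j\in S}M_j$,
is a model of~$P$.
\end{lemma}
\begin{proof}
By Proposition~\ref{p:cut}, every $\JJ_\lambda$ is contained in one of
finitely many members of the set.  So there are finitely many maximal
members, and $P^{\geq N}$ is nonempty exactly when some $M_j$
contains~$N$.  The faces whose labels contain $N$ form the full
simplex on these indices~$j$.
\end{proof}

A model $F$ is \emph{minimal} if it is finite-dimensional and
$\partial e\in F^{>I(e)}$ for every basis vector $e$ of positive
degree.  The following result parallels the lcm-lattice formula for
Betti numbers of monomial ideals \cite{GPW}.  Intersections of maximal
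members play a similar role for convex codes \cite{CGJ}.

\begin{prop}\label{p:minimal}
A polytope $P$ has a minimal model, unique up to filtered isomorphism,
and it is a direct summand of every finite-dimensional model of~$P$.
Each of its labels has the form $\JJ_\mu$ with $\mu\in P$ and is an
intersection of some of $M_1,\dots,M_s$.  For $I=\JJ_\mu$ with
$\mu\in P$, the number of its basis vectors of degree $i$ and label
$I$ is $\dim\widetilde H_{i-1}(P^{>I};\CC)$.
\end{prop}
\begin{proof}
Let $F$ be a finite-dimensional model.  Suppose that $\partial e$
involves a basis vector $e'$ with the same label $I$ as~$e$.  Replace
$e'$ by $\partial e$.  Then replace every other basis vector $a$ of
the same degree as $e$ by $a-c_ae$, where $c_a$ is the coefficient of
$\partial e$ in~$\partial a$.  Keep all labels.  Since $c_a\neq0$
implies $I(a)\subseteq I$, both changes of basis and their inverses
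are filtered.  Because $\partial^2=0$, the new basis vectors other
than $e$ and $\partial e$ span a subcomplex.  It is a complement to
the contractible complex spanned by $e$ and $\partial e$, and it is
again a model.  Repeating this step yields a minimal summand.

Let $F$ and $G$ be minimal models, and let $f$ and $g$ be mutually
inverse filtered homotopy equivalences between them.  The differential
of each quotient $F^{\geq I}/F^{>I}$ is zero, so $gf$ induces the
identity there.  Thus $gf-1$ strictly enlarges labels and is
nilpotent, so $gf$ has a filtered inverse.  The same holds for $fg$,
and uniqueness follows.  The assertions about labels follow by
starting from the models in Lemmas~\ref{l:simplicial}
and~\ref{l:taylor}.

The number in the last assertion is $\dim H_i(F^{\geq I}/F^{>I})$ for
the minimal model, and hence for every model, by
Lemma~\ref{l:compare}.  Take for $F$ the singular chain complex
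of~$P$, and label a singular simplex by the intersection of the
$\JJ_\lambda$ over its image.  By (A) and compactness this is a finite
intersection, so it lies in~$\LL$.  Now $F^{\geq N}$ is the singular
complex of the convex set $P^{\geq N}$, so $F$ is a model.  The
subcomplex $F^{>I}$ is spanned by the simplices lying in a member of
the open cover $\{P^{\geq N}\}_{N\supsetneq I}$ of $P^{>I}$.  It
therefore computes the homology of $P^{>I}$.  Since $P^{\geq I}$ is
contractible,
$H_i(F^{\geq I}/F^{>I})\cong\widetilde H_{i-1}(P^{>I};\CC)$.
\end{proof}

\section{From $L^2$ extension to cellular resolution}\label{s:L2}

Our psh functions are never identically $-\infty$ on a nonempty open
set.  A quasi-psh function is locally the sum of a psh function and a
smooth one.  Identities between such functions are understood almost
everywhere.  We use the following results, in which $u$ is a psh
function on a complex manifold.
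\begin{itemize}
\item
(Nadel, Skoda; see \cite[Chapter~5]{Dem}.)  The holomorphic germs $f$
with $|f|^2e^{-2u}$ locally integrable form a coherent ideal sheaf.
Near any point, $e^{-2\eps u}$ is integrable for small $\eps>0$.
\item
(Guan--Zhou \cite{GZ}.)  If $f$ is holomorphic and $|f|^2e^{-2u}$ is
integrable near a point, then so is $|f|^2e^{-2pu}$ for some $p>1$.
\item
(Ohsawa--Takegoshi \cite{OT}.)  Let $\Omega$ be a Stein manifold with
a nowhere vanishing holomorphic form $\eta$ of top degree, and write
$|\eta|^2$ for the associated volume form.  Let $\Phi$ be psh on
$\Omega\times\CC$.  If $f$ is holomorphic and
$\int_\Omega|f|^2e^{-2\Phi(\cdot,1)}|\eta|^2<\infty$, then
$f=F(\cdot,1)$ for a holomorphic function $F$ with
\begin{equation}\label{e:OT}
  \int_{\Omega\times\CC}\frac{|F|^2e^{-2\Phi}}{(1+|z|^2)^2}\,
  |\eta|^2\,dA(z)<\infty.
\end{equation}
This is their theorem for the zero set of the function $z-1$ on the
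Stein manifold $\Omega\times\CC$; here $dA$ is area measure.
\end{itemize}
We also use that ascending chains of coherent analytic ideal sheaves
are locally stationary \cite{GR}.

Let $X$ be a normal complex space and let $m\geq1$.  Choose local
generators of the reflexive power $\omega_X^{[-m]}$.  On the smooth
locus, write them as $g_j\eta^{-m}$, where $\eta$ is a local frame
of~$\omega_X$.  The volume form
\[
  dV_m=\Bigl(\sum_j|g_j|^2\Bigr)^{-1/m}|\eta|^2
\]
does not depend on $\eta$, and other generators give a locally
comparable form.  For a quasi-psh function $\varphi$, let
$\JJ_m(\varphi)$ be the ideal of holomorphic germs $f$ such that
$|f|^2e^{-2\varphi}dV_m$ is locally integrable on~$X$.  The $k$th
power of a section of $\omega_X^{[-m]}$ is a section of
$\omega_X^{[-km]}$, so $\JJ_m(\varphi)\subseteq\JJ_{km}(\varphi)$.
Set
\[
  \JJ(\varphi)=\bigcup_k\JJ_{k!}(\varphi).
\]
For $\QQ$-Gorenstein $X$ this is the usual definition by adapted
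volume forms.  In that case the next lemma is known, with the same
method of proof; see \cite[Section~3]{Seo}.  Bounded terms do not
affect these ideals, so in local arguments we may take all weights to
be psh and negative.

\begin{lemma}\label{l:open}
The ideal $\JJ_m(\varphi)$ is coherent.  If $u$ is quasi-psh, then
every point has a neighborhood on which
$\JJ_m(\varphi+\eps u)=\JJ_m(\varphi)$ for all small $\eps>0$.
\end{lemma}
\begin{proof}
Work near a point $x$, and let $\pi\colon Y\to X$ be a resolution of
singularities.  With respect to a local frame $\eta$ of $\omega_Y$,
the coefficients $g_j$ are meromorphic.  Write $g_j=g_j'/h^m$ with
$g_j'$ and $h$ holomorphic.  Then
\[
  \pi^*(e^{-2\varphi}dV_m)=|h|^2e^{-2v}|\eta|^2,\quad\text{where}\quad
  v=\varphi\circ\pi+\frac1{2m}\log\sum_j|g_j'|^2
\]
is psh.  The holomorphic functions that are locally square integrable
for this measure form an ideal sheaf on~$Y$.  It is coherent, being
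locally the colon by $h$ of the multiplier ideal of~$v$.  Since $\pi$
is proper and $\pi_*\OO_Y=\OO_X$, its direct image is
$\JJ_m(\varphi)$, which is thus coherent by Grauert's theorem.

Let $f\in\JJ_m(\varphi)_x$.  Near each point of $\pi^{-1}(x)$, the
function $|h\cdot(f\circ\pi)|^2e^{-2pv}$ is integrable for some $p>1$.
By Skoda's theorem and H\"older's inequality, so is
$|h\cdot(f\circ\pi)|^2e^{-2v-2\eps u\circ\pi}$ for small~$\eps$.  The
fiber is compact, so $f\in\JJ_m(\varphi+\eps u)_x$ for small~$\eps$.
Apply this to finitely many local generators, and note that
$\JJ_m(\varphi+\eps u)$ grows as $\eps$ decreases.
\end{proof}

The next lemma is the analytic form of Takagi's formula.  The idea of
solving a division problem by extension in an auxiliary variable is
due to Ohsawa \cite{Ohsawa}.  For the use of circle-invariant weights,
compare Berndtsson \cite{Bern}.

\begin{lemma}\label{l:two}
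If $u$ and $v$ are quasi-psh, then
\[
  \JJ_m(\max(u,v))=\sum_{0\leq t\leq1}\JJ_m(tu+(1-t)v).
\]
\end{lemma}
\begin{proof}
The inclusion $\supseteq$ is clear.  Assume that $u$ and $v$ are psh
and negative near $x$, and let $f\in\JJ_m(\max(u,v))_x$.  By
Lemma~\ref{l:open}, there are an integer $N\geq1$ and a small
connected Stein neighborhood $W$ of $x$ with
\[
  \int_W|f|^2e^{-2\max(u,v)-2(u+v)/N}dV_m<\infty.
\]
Choose a nonzero section $\eta$ of $\omega_X$ over~$W$.  Choose a
nonzero $h\in\OO(W)$ that vanishes on the singular locus and wherever
$\eta$ fails to generate~$\omega_X$.  Then
$\Omega=W\setminus\{h=0\}$ is a Stein manifold, on which
$dV_m=e^{-2\chi}|\eta|^2$ with $\chi$ psh.  Apply the
Ohsawa--Takegoshi theorem to the weight
\[
  \Phi=\max(u+N\log|z|,\,v)+(u+v)/N+\chi,
\]
and expand the extension of $f$ as $F=\sum_{k\geq0}f_kz^k$ with
$f_k\in\OO(\Omega)$.  The weight depends on $z$ only through $|z|$, so
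\eqref{e:OT} and Parseval's identity give
\begin{equation}\label{e:fk}
  \int_\Omega|f_k|^2\,w_k\,e^{-2(u+v)/N}dV_m<\infty
\end{equation}
for each $k$, where
\[
  w_k=\int_\CC\frac{|z|^{2k}e^{-2\max(u+N\log|z|,\,v)}}{(1+|z|^2)^2}\,dA(z).
\]

Consider a point where $u$ and $v$ are finite.  For large $|z|$ the
integrand of $w_k$ is comparable to $|z|^{2k-2N-4}$.  Hence
$w_k=\infty$ for $k>N$, which forces $f_k=0$.  Thus
$f=f_0+\cdots+f_N$.  For $k\leq N$, put $t=k/N$ and
$\rho=e^{(v-u)/N}$.  On the disc $|z|\leq\rho$ the maximum equals $v$,
so
\[
  w_k\geq\frac{\pi}{k+1}\,\frac{\rho^{2k+2}e^{-2v}}{(1+\rho^2)^2}
  =\frac{\pi}{k+1}\,\frac{e^{-2(tu+(1-t)v)}}{(\rho+\rho^{-1})^2}.
\]
Since $u$ and $v$ are negative, $\rho+\rho^{-1}\leq2e^{-(u+v)/N}$.
Now \eqref{e:fk} yields
\[
  \int_\Omega|f_k|^2e^{-2(tu+(1-t)v)}dV_m<\infty.
\]
In particular $f_k$ is locally square integrable on the smooth locus
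of $W$, so it extends holomorphically to that locus.  By normality it
extends to $W$, and it lies in $\JJ_m(tu+(1-t)v)_x$.
\end{proof}

Given quasi-psh functions $\varphi_1,\dots,\varphi_r,\psi$, write
$\varphi_\lambda=\sum_i\lambda_i\varphi_i+\psi$.  For a polytope $P$,
let $\varphi_P=\max_{\lambda\in P}\varphi_\lambda$.  This is a maximum
over the vertices, so it is quasi-psh.

\begin{lemma}\label{l:B}
For every polytope $P$, we have
$\JJ_m(\varphi_P)=\sum_{\lambda\in P}\JJ_m(\varphi_\lambda)$.  The
family $\lambda\mapsto\JJ_m(\varphi_\lambda)$ satisfies
condition~{\rm(B)}.
\end{lemma}
\begin{proof}
Let $P$ be the convex hull of $p_1,\dots,p_k$, and use induction
on~$k$, the case $k=1$ being trivial.  If $Q$ is the convex hull of
$p_2,\dots,p_k$, then $\varphi_P=\max(\varphi_{p_1},\varphi_Q)$.
Moreover $t\varphi_{p_1}+(1-t)\varphi_Q=\varphi_{tp_1+(1-t)Q}$, and
the polytope $tp_1+(1-t)Q\subseteq P$ is the convex hull of $k-1$
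points.  The formula follows from Lemma~\ref{l:two}.

Now let $P,Q_1,\dots,Q_k$ be as in~(B).  At a point $x$ where all the
weights are finite, the affine function
$\lambda\mapsto\varphi_\lambda(x)-\varphi_P(x)$ is $\leq0$ on $P$, and
hence on some~$Q_j$.  Thus
$e^{-2\varphi_P}\leq\sum_je^{-2\varphi_{Q_j}}$ almost everywhere, and
$\bigcap_j\JJ_m(\varphi_{Q_j})\subseteq\JJ_m(\varphi_P)$.
\end{proof}

Next we recall the algebraic definitions \cite[Section~4]{dFH}.  Let
$X$ be a normal variety with nonzero ideals $\fa_j$, and let
$c_j\geq0$.  Take a log resolution $\pi\colon Y\to X$ of these ideals
and of the fractional ideal $\OO_X(-mK_X)$.  Write
$\fa_j\OO_Y=\OO_Y(-A_j)$ and $\OO_X(-mK_X)\OO_Y=\OO_Y(-D_m)$, where
$K_X$ and $K_Y$ are the divisors of one rational form~$\eta$.  Then
\begin{equation}\label{e:dFH}
  \JJ_m\Bigl(\prod_j\fa_j^{c_j}\Bigr)=\pi_*\OO_Y(\lceil D\rceil),
  \quad\text{where}\quad D=K_Y-\frac1mD_m-\sum_jc_jA_j.
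\end{equation}
For graded systems, $\JJ(\prod_j\fa_{j,\bullet}^{c_j})$ is the
increasing union of the ideals $\JJ_m(\prod_j\fa_{j,m}^{c_j/m})$ as
$m$ runs through the large factorials.

Write $\log|\fa|=\max_k\log|f_k|$ for local generators $f_k$ of an
ideal~$\fa$, and let $\varphi=\sum_jc_j\log|\fa_j|$.  The functions
$g_j$ in the definition of $dV_m$, taken with respect to the rational
form $\eta$, generate $\OO_X(-mK_X)$.  So in normal crossing
coordinates on $Y$, the density of $\pi^*(e^{-2\varphi}dV_m)$ is
comparable to $\prod_k|y_k|^{2d_k}$, where the $d_k$ are the
coefficients of~$D$.  A meromorphic function is square integrable for
this density exactly when it is a section of $\OO_Y(\lceil D\rceil)$.
Hence
\begin{equation}\label{e:an}
  \JJ_m\Bigl(\prod_j\fa_j^{c_j}\Bigr)^{\mathrm{an}}
  =\JJ_m\Bigl(\sum_jc_j\log|\fa_j|\Bigr).
\end{equation}

\begin{thm}\label{t:convex}
In each of the settings {\rm(Alg)} and {\rm(An)}, the family
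$(\JJ_\lambda)$ is convex, and $\JJ[\Sigma]=\JJ^+$.
\end{thm}
\begin{proof}
In (Alg), let $\LL$ consist of all coherent ideals.  In (An), let it
consist of the restrictions to $X$ of coherent ideals
on~$\widetilde X$.  The chain condition holds in (An) because the
partial sums of a sequence of coherent ideals on $\widetilde X$ are
stationary near the compact closure of~$X$.

In both settings, $\JJ_\lambda$ is the increasing union, over large
factorials $m$, of ideals $\JJ^{(m)}_\lambda\in\LL$, namely
\[
  \JJ_m(\fa_{1,m}^{\lambda_1/m}\cdots\fa_{r,m}^{\lambda_r/m}\fb_m^{\beta/m})
  \quad\text{or}\quad\JJ_m(\varphi_\lambda)|_X.
\]
For each polytope $P$, the chain condition gives $\JJ[P]=\JJ^{(m)}[P]$
for large~$m$.  It follows that (A) and (B) pass from the families
$\JJ^{(m)}$ to their union, so we check them for fixed~$m$.

In (An), condition (B) is Lemma~\ref{l:B}.  If
$\mu_i\leq\lambda_i+\eps$ for all $i$, then locally
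$\varphi_\mu\geq\varphi_\lambda+\eps\sum_i\varphi_i+O(1)$.  So (A)
follows from Lemma~\ref{l:open} and compactness.  Since
$\varphi_\Sigma=\alpha\max_i\varphi_i+\psi$, Lemma~\ref{l:B} also
gives $\JJ[\Sigma]=\JJ^+$.

In (Alg), condition (A) follows from \eqref{e:dFH}, because a small
change in the coefficients of $D$ cannot decrease $\lceil D\rceil$.
Analytification preserves finite sums and intersections of ideals and
detects inclusions.  Hence \eqref{e:an} and Lemma~\ref{l:B} give
condition (B), as well as
\[
  \JJ^{(m)}[\Sigma]=\JJ_m(\fs_m^{\alpha/m}\fb_m^{\beta/m}),
  \quad\text{where}\quad\fs_m=\fa_{1,m}+\cdots+\fa_{r,m}.
\]
It remains to compare with the sum of the graded systems, much as in
\cite[Corollary~4.3]{JM}.  That sum has terms
$\fc_p=\sum_{e_1+\cdots+e_r=p}\fa_{1,e_1}\cdots\fa_{r,e_r}$, where
$\fa_{i,0}=\OO_X$.  From $\fs_m\subseteq\fc_m$ we get
$\JJ[\Sigma]\subseteq\JJ^+$.  Conversely, choose $p$ with
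$\JJ^+=\JJ_p(\fc_p^{\alpha/p}\fb_p^{\beta/p})$, and let $m=p!$.  Then
$\fa_{i,e}^{m/e}\subseteq\fs_m$ for $1\leq e\leq p$, so
\[
  \tfrac1p\log|\fc_p|\leq\tfrac1m\log|\fs_m|+O(1).
\]
Also $\fb_p^{m/p}\subseteq\fb_m$.  By \eqref{e:an}, we conclude that
$\JJ^+\subseteq\JJ^{(m)}[\Sigma]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}, Corollary~\ref{c:2}, and
Theorem~\ref{t:3}]
By Theorem~\ref{t:convex}, Sections~\ref{s:convex} and~\ref{s:cell}
apply.  Corollary~\ref{c:adapted}, for $\Sigma$ together with the
prescribed points, provides an adapted triangulation~$\Delta$.
Theorem~\ref{t:1} follows from Lemma~\ref{l:simplicial} and
Proposition~\ref{p:exact}.  Corollary~\ref{c:2} follows in the same
way from Lemma~\ref{l:taylor}.  For Theorem~\ref{t:3}, take the
realization of the minimal model in Proposition~\ref{p:minimal}.  The
triangulations of \cite{JM} are adapted, so they also yield models.
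Indeed, each is the barycentric subdivision of a polyhedral complex in
which the barycenter of every cell is a peak
\cite[Lemmas~3.2 and~3.4]{JM}.
\end{proof}

\begin{example}\label{ex:infinite}
Let $\widetilde X$ be the unit bidisc and $X$ a smaller concentric
bidisc.  Take $r=2$, $\alpha=1$, and
\[
  \varphi_1=\log|x|,\qquad\varphi_2=\log|y|,\qquad
  \psi=-\sqrt{3\log|x|\log|y|}.
\]
The function $\psi$ is psh, being convex and nondecreasing in
$(\log|x|,\log|y|)$.  By rotation invariance, the ideal $\JJ_t$ at
$\lambda=(t,1-t)$ is monomial.  Integration in logarithmic coordinates
shows that $x^ay^b\in\JJ_t$ if and only if $(a+1-t)(b+t)>3/4$.
Therefore
\[
  \JJ_t=\begin{cases}
    \<y\> &\text{if }t=0,\\
    \<x^{\lfloor t+3/(4t)\rfloor},y\> &\text{if }0<t<1/2,\\
    \<x,y\>^2 &\text{if }t=1/2,
  \end{cases}
\]
and replacing $t$ by $1-t$ exchanges $x$ and~$y$.  Infinitely many
ideals occur, but only two are maximal.  The vertices
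$t=0,\frac25,\frac12,\frac35,1$ give an adapted triangulation, and the
minimal resolution is
\[
  0\to\<x,y\>^2\to\<x^2,y\>\oplus\<x,y^2\>\to\JJ^+=\<x,y\>\to0.
\]
\end{example}

\section{Applications and sharpness}\label{s:apps}

Sections~\ref{s:convex} and~\ref{s:cell} apply to all polytopes, and
this allows more general functions than the maximum.  Let
$g\colon\RR^r_{\leq0}\to\RR$ be convex and nondecreasing in each
variable.  Its Newton set
\[
  P(g)=\{\lambda\in\RR^r_{\geq0}\mid
  \lambda\cdot t-g(t)\text{ is bounded above on }\RR^r_{\leq0}\}
\]
is convex and is stable under adding nonnegative vectors.

\begin{cor}\label{c:g}
In the setting {\rm(An)}, suppose that the $\varphi_i$ are psh and
negative.  Then
\[
  \JJ(g(\varphi_1,\dots,\varphi_r)+\psi)|_X=\sum_{\lambda\in P(g)}\JJ_\lambda.
\]
This ideal has a cellular resolution by direct sums of ideals
$\JJ_\lambda$ with $\lambda\in P(g)$, supported on a finite simplicial
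complex of dimension at most $r-1$.
\end{cor}
\begin{proof}
Call the left side $I$.  Clearly $\JJ_\lambda\subseteq I$ for
$\lambda\in P(g)$.  By Lemma~\ref{l:open} and compactness, there is an
$\eps>0$ such that adding $\eps\sum_i\varphi_i$ to the weight does not
change~$I$.  By Dickson's lemma, $P(g)\cap\eps\NN^r$ has finitely many
minimal elements in the coordinatewise order.  Let $Q\subseteq P(g)$
be their convex hull, and write $\one=(1,\dots,1)$.

For $t\in\RR^r_{<0}$, a subgradient $\lambda$ of $g$ at $t$ lies in
$P(g)$ and satisfies $g(t)\leq g(0)+\lambda\cdot t$.  Rounding
$\lambda$ up to $\eps\NN^r$ shows that $\lambda+\eps\one\geq\mu$ for
some $\mu\in Q$.  Hence
\[
  g(t)+\eps\one\cdot t\leq g(0)+\max_{\mu\in Q}\mu\cdot t,
\]
and Lemma~\ref{l:B} gives $I\subseteq\JJ(\varphi_Q)|_X=\JJ[Q]$.  This
proves the formula, and shows that $I=\JJ[Q]$.

If $\dim Q<r$, use an adapted triangulation of~$Q$.  Otherwise put
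$s(\lambda)=\lambda-c(\lambda)\one$, where $c(\lambda)$ is the largest
$c$ with $\lambda-c\one\in Q$.  The function $c$ is a minimum of
finitely many affine functions, so $s$ is a continuous retraction of
$Q$ onto a union $K$ of facets.  Since the $\varphi_i$ are negative,
$\JJ_\lambda\subseteq\JJ_{s(\lambda)}$.  Now apply
Corollary~\ref{c:adapted} to $K$, followed by Lemma~\ref{l:simplicial}
and Proposition~\ref{p:exact}.
\end{proof}

For $\varphi_i=\log|z_i|$ on a polydisc and $\psi=0$, the ideal
$\JJ_\lambda$ is generated by $\prod_iz_i^{\lfloor\lambda_i\rfloor}$.
The formula in Corollary~\ref{c:g} then becomes the description of
multiplier ideals of toric psh functions due to Guenancia \cite{Gue}
and Rashkovskii \cite{Ra}.

Because the resolution is finite, it also passes to global sections.

\begin{cor}\label{c:global}
In the setting {\rm(An)}, let $X=\widetilde X$ be a compact K\"ahler
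manifold, and let $L$ be a line bundle with a smooth metric~$h$.
Suppose that for each $i$ the curvature current of
$he^{-2(\alpha\varphi_i+\psi)}$ dominates a K\"ahler form.  Then the
sequence in Theorem~\ref{t:1} remains exact after applying
$H^0(X,\omega_X\otimes L\otimes{-})$.
\end{cor}
\begin{proof}
By convexity, the curvature of $he^{-2\varphi_\lambda}$ dominates a
K\"ahler form for every $\lambda\in\Sigma$.  Nadel's vanishing theorem
\cite[Chapter~5]{Dem} then gives
$H^q(X,\omega_X\otimes L\otimes\JJ_\sigma)=0$ for $q>0$ and
all~$\sigma$.  Split the sequence into short exact sequences.  Working
from the left, each kernel has no higher cohomology, and the claim
follows.
\end{proof}

We finish with three examples that mark the limits of
Theorem~\ref{t:1}.

\begin{example}
The length $r-1$ cannot be lowered.  Take $X=\CC^r$, $\fa_i=\<x_i\>$,
$\fb=\OO_X$, and $\alpha=r$.  Every $\JJ_\lambda$ is principal, while
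$\JJ^+=\<x_1,\dots,x_r\>$ has projective dimension $r-1$.
\end{example}

\begin{example}
Relative compactness is needed in (An).  Let $f$ be an entire function
on $\CC$ that vanishes to order $k$ at each positive integer $k$, and
nowhere else.  Take $\varphi_1=\log|f(z)|$, $\varphi_2=\log|f(-z)|$,
$\psi=0$, and $\alpha=1$.  The ideal at $(t,1-t)$ has order
$\lfloor kt\rfloor$ at $k$ and order $\lfloor k(1-t)\rfloor$ at~$-k$.
On all of $\CC$ these ideals are pairwise incomparable, so both
Theorem~\ref{t:1} and Corollary~\ref{c:2} fail there.
\end{example}

\begin{example}
Test ideals $\tau$ in positive characteristic satisfy the summation
formula \cite{Takagi}, but they do not satisfy Theorem~\ref{t:1}.  The
obstruction is a lack of convexity, also visible in the constancy
regions computed by P\'erez \cite{Perez}.  Work in the local ring of
$\mathbb{F}_2[x,y]$ at the origin.  There $\tau(f^{k/2^e})$ is a
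proper ideal if and only if $f^k\in\<x^{2^e},y^{2^e}\>$; see
\cite[Lemma~2.1]{BMS}.  Put $z=x+y$, and take
\[
  f_1=x^4y^2z^2,\qquad f_2=xy^3z^3,\qquad\alpha=7/32.
\]
In the coordinates $x,y$, the polynomial $f_1^7$ has the term
$x^{28}y^{28}$.  In the coordinates $y,z$, the polynomial $f_2^7$ has
the term $y^{28}z^{21}$.  So $\tau(f_1^{\lambda_1}f_2^{\lambda_2})$ is
the unit ideal at both endpoints of~$\Sigma$.  At the midpoint it is
$\tau((xyz)^{35/64})\subseteq\tau((xyz)^{1/2})$, which is proper
because $xyz\in\<x^2,y^2\>$.

Now let the midpoint be a vertex of a subdivision of~$\Sigma$.  The
difference of the two endpoints lies in the kernel of the
augmentation.  A chain with this boundary has coefficient $\pm1$ on
every edge, which is impossible because the edges at the midpoint
carry proper ideals.  Hence the cellular complex is not exact.
\end{example}

\end{document}
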